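\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\SL}{\mathrm{SL}}

\title{On the isomorphism problem for generalized Baumslag-Solitar groups with full-support gaps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ascari, Casals-Ruiz and Kazachkov showed that isomorphism is decidable among generalized Baumslag-Solitar groups with one quasi-conjugacy class and full-support gaps. We give a short proof that starts from Forester's deformation theorem and includes the case of two interacting edges.
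\end{abstract}

\section{Introduction}

Dehn's isomorphism problem asks for an algorithm that recognizes when two finite presentations define the same group. There is no such algorithm in general. Where there is one, as for hyperbolic groups \cite{Sel95,DG11}, it often relies on a canonical JSJ decomposition. A group without a canonical decomposition has instead a whole deformation space of splittings \cite{For02}, which can contain infinitely many different graphs of groups.

This already happens for \textbf{generalized Baumslag-Solitar groups} (GBS groups), the fundamental groups of finite graphs of infinite cyclic groups. Their isomorphism problem has been solved in several special cases \cite{For06,Lev07,CF08,Dud17,Wan25} and is open in general. Ascari, Casals-Ruiz and Kazachkov proved the following result. Its hypotheses are recalled in Section \ref{sec:qc}; they hold with high probability in a model of random GBS graphs with many edges \cite{AC26}.

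\begin{introthm}[{\cite[Theorem 1]{ACKb}}]\label{main}
Given two GBS graphs, each with one quasi-conjugacy class and full-support gaps, one can decide algorithmically whether their groups are isomorphic.
\end{introthm}

Their proof extends over three papers. The first \cite{ACKa} realizes isomorphisms by moves that keep the number of vertices fixed. The second \cite{ACKb} introduces invariants, checks them move by move, and proves them complete through a study of Nielsen equivalence for vectors with large entries. The third \cite{ACKc} treats the remaining case, that of two interacting edges, by a dynamical invariant called the limit angle.

We prove Theorem \ref{main} without using any of these results. Besides basic Bass--Serre theory, we quote only Forester's deformation theorem (Theorem \ref{forester}) and the classical description of primitive elements in a free group of rank two (Theorem \ref{primitive}). There are two simplifications.

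\paragraph{Hubs.}
Instead of eliminating vertices, we add some. A \emph{hub} is a vertex carrying an ascending loop of full support. The hypothesis on gaps is used once, to attach every edge to a hub. An end at a hub can slide along any path that avoids its own edge, so the divisibility conditions on slides disappear. When there is one hub, what remains to be controlled is a single primitive vector in a lattice. It can be exchanged for another whenever the two are large and belong to a common basis. In rank at least three, two exchanges lead from any large primitive vector to any other.

\paragraph{Invariants from a homotopy equivalence.}
To a GBS graph we associate an infinite graph on which the multiplicative monoid of nonzero integers acts. An isomorphism of groups gives an equivariant homotopy equivalence of these graphs, and we read the invariants off that map, without following a sequence of moves. The determinant of its Fox Jacobian is a unit in a polynomial ring, hence constant. This yields both the rigid vectors and the orientation invariant of \cite{ACKb}. For two interacting edges, the obstruction comes from counting letters in a primitive word.

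\paragraph{Origin of the ideas.}
Affine paths, quasi-conjugacy classes, families and the linear invariants come from \cite{ACKa,ACKb}. So does the idea of comparing two tuples through a common vector. The invariants we arrive at are those of \cite{ACKb,ACKc} in another form, with one addition (Example \ref{ex:frozen}). Our operations on hubs are the induction move \cite{Lev07} and the $\mathcal A^{\pm1}$-moves \cite{CF09}, and Lemma \ref{exchange} repackages the swap and connection moves of \cite{ACKa}. Ascending loops are used to build normal forms in \cite{CF08}. The Jacobian and its invertibility go back to \cite{Fox53,Bir73}.

\section{GBS graphs and their moves}

In this section we fix notation, state the hypotheses of Theorem \ref{main}, and interpret Forester's moves as homotopy equivalences.

\subsection{The affine graph}

We write $\mathbb Q^*$ additively as $\bA=\bbZ/2\oplus\bigoplus_{p\text{ prime}}\bbZ$. The nonzero integers form a submonoid $\bA^+$. The element corresponding to $-1$ is $\epsilon$, and $0,\epsilon$ are the \textbf{signs}. The \textbf{support} of $a\in\bA$ is the set of primes with nonzero exponent, and $\deg a$ is the sum of the exponents. For a set $S$ of primes, $\bA_S$ consists of the elements with support in $S$, and $\bA_S^+=\bA_S\cap\bA^+$.

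A \textbf{GBS graph} $\Gamma$ is a finite connected graph with a nonzero integer at each end of each edge. It encodes a graph of infinite cyclic groups whose inclusions are multiplication by these labels. A \textbf{point} is a formal sum $v+a$, with $v$ a vertex and $a\in\bA^+$; we write $v$ for $v+0$. A point $q$ is \textbf{above} $p$, written $q\ge p$, if $q=p+a$ with $a\in\bA^+$. Each labelled end of an edge is a point, so an edge can be written $e\colon p\to q$. We reverse edges and rename vertices freely.

The \textbf{affine graph} $X=X(\Gamma)$ has the points as vertices. It has an edge $e+a$ from $p+a$ to $q+a$ for each edge $e\colon p\to q$ and each $a\in\bA^+$. The monoid $\bA^+$ acts on $X$ by translation. Two points are \textbf{conjugate}, $p\sim q$, if they lie in the same component of $X$. We write $[p]$ and $[e]$ for the component of a point or an edge.

\subsection{Quasi-conjugacy classes and full-support gaps}\label{sec:qc}

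Put $p\preceq q$ if $q\sim p+a$ for some $a\in\bA^+$. This is a translation-invariant preorder, and its equivalence classes are the \textbf{quasi-conjugacy classes}. We say that $\Gamma$ has \textbf{one qc-class} if all ends of edges lie in a single such class $Q$.

For $p\in Q$, the set $\{a\in\bA^+:p+a\in Q\}$ does not depend on $p$. It is closed under taking sums and summands, so it equals $\bA_S^+$ for a set $S$ of primes, each of which divides a label. An element of $\bA^+$ is \textbf{full} if its support is $S$. A point $m\in Q$ is \textbf{minimal} if it is above no point of $Q$ other than $m$ and $m+\epsilon$.

\begin{defn}
A GBS graph with one qc-class has \textbf{full-support gaps} if each end of each edge is of the form $m+a$, where $m$ is minimal and $a$ is a sign or is full.
\end{defn}

Each point of $Q$ is above an end, so the minimal points are, up to sign, the minimal ends. Each $p\in Q$ is conjugate to $p+a$ for some full $a$. Hence, if $S\neq\emptyset$, not all ends are minimal. With full-support gaps, $S$ is therefore the largest support of a difference $p-m\in\bA^+$ between an end and a minimal point. So $S$ and the minimal points can be read off the labels.

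\subsection{Moves}

A \textbf{sign change} adds $\epsilon$ to both ends of an edge, or to all ends at a vertex. Suppose that an edge joins a vertex $z=z+0$ to a point $p$ at another vertex. Its \textbf{collapse} deletes the edge and $z$, and replaces each other end $z+a$ by $p+a$. The inverse operation is an \textbf{expansion} at $p$. These three \textbf{moves} preserve the group.

\begin{thm}[Forester \cite{For02,For03}; see {\cite[Section 2]{CF08}}]\label{forester}
If two GBS graphs define the same group, and this group is not $\bbZ$, $\bbZ^2$ or the Klein bottle group, then they are related by a finite sequence of moves.
\end{thm}

Collapse edges, changing signs when needed, for as long as possible. If the result is a point, a single loop with a label $\pm1$, or a segment with both labels $\pm2$, then the group is $\bbZ$ or an explicit $BS(1,n)$. These solvable groups are pairwise non-isomorphic. Otherwise the action on the Bass--Serre tree is irreducible, and the group contains a free group of rank two. So Theorem \ref{main} is clear if one of the groups is solvable, and \emph{from now on all groups are non-solvable}.

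Define the Euler characteristic $\chi(\Gamma)=\sum_v[v]-\sum_e[e]$, where the sums run over the vertices and edges of $\Gamma$. It lies in the free abelian group on the components of $X$, with $[p]$ and $[p+\epsilon]$ identified.

\begin{lem}\label{homotopy}
A sequence of moves from $\Gamma'$ to $\Gamma$ induces an $\bA^+$-equivariant homotopy equivalence $f\colon X'\to X$ that takes points to points and $\chi(\Gamma')$ to $\chi(\Gamma)$.
\end{lem}
\begin{proof}
A sign change gives an isomorphism. The collapse of $e\colon z\to p$ contracts the pairwise disjoint edges $e+a$, and $[z]=[e]$. The cells of an affine graph form free orbits, so a homotopy inverse and the homotopies can be chosen on one cell of each orbit and extended equivariantly.
\end{proof}

Suppose that $e$ has an end at $p+a$ and that another edge $e'$ joins $p$ to $q$. Expand at $p$, moving these two ends to the new vertex, and then collapse $e'$. This \textbf{slide} moves the end of $e$ to $q+a$. Thus an end of $e$ can slide along any path in $X$ that contains no translate of $e$. Slides, collapses and expansions at points of $Q$ preserve the property of having one qc-class, and they preserve $S$.

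\section{Hubs and normal forms}

In this section we attach all edges to hubs, describe the operations this makes possible, and use them to reach a normal form. All graphs have one qc-class.

\subsection{Hub graphs}

A vertex $v$ is \textbf{inner} if $v\in Q$, and \textbf{outer} otherwise. Outer vertices are isolated points of $X$. Let $\cM$ be the set of minimal points at outer vertices that have positive label; it contains one point from each pair $m,m+\epsilon$.

\begin{defn}
A \textbf{hub graph} has $S\ne\emptyset$ and the following edges. Each inner vertex $z$, called a \textbf{hub}, has a distinguished \textbf{hub loop} $z\to z+w_z$ with $w_z$ full. Each $m\in\cM$ has a \textbf{stem} $e_m$ from $m$ to a point at a hub. The remaining $s\ge0$ edges have both ends at hubs and are called \textbf{floating}.
\end{defn}

\begin{prop}\label{hubform}
Let $\Gamma$ have full-support gaps. If $S\neq\emptyset$, explicit moves turn $\Gamma$ into a hub graph. If $S=\emptyset$, they turn it into a graph with one inner vertex $z$, whose edges are stems $m\to z+c_m$ for $m\in\cM$ and loops $z\to z+x_i$, where all $c_m,x_i$ are signs.
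\end{prop}
\begin{proof}
Write each end at an outer vertex as $m+a$, with $m\in\cM$ and $a$ a sign or full. Expand a new vertex $z_m$ at each $m\in\cM$, and move these ends to $z_m+a$. The new edges are the stems, and the points $m,m+\epsilon$ now have valence one in $X$.

Every label at an inner vertex is now a sign or full, and collapses between inner vertices preserve this. Perform such collapses, with sign changes when needed, for as long as possible. Then, for an inner vertex $z$, every edge of $X$ at $z$ or $z+\epsilon$ comes from a stem or from a loop at $z$. The stems lead to points of valence one.

If $S\ne\emptyset$, then $z$ is conjugate to $z+a$ for some full $a$. So some loop joins $z$ or $z+\epsilon$ to $z+w$ with $w$ full, and after a sign change we take it as the hub loop. If $S=\emptyset$, the component of $z$ contains no point at another inner vertex. As there is one qc-class, $z$ is the only inner vertex.
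\end{proof}

An \textbf{equivalence} between graphs with the same outer vertices is a sequence of moves whose map $f$ fixes each outer vertex. We write $\Gamma\approx\Gamma'$ if there is one.

\begin{lem}\label{outer}
Let $\Gamma,\Gamma'$ be as in the conclusion of Proposition \ref{hubform}. Their groups are isomorphic if and only if $\Gamma\approx\Gamma'$ for some identification of their outer vertices and some sign changes at them. An equivalence takes $Q'$ to $Q$, and so forces $S=S'$ and $\cM=\cM'$.
\end{lem}
\begin{proof}
We have $\chi=\sum_{v\text{ outer}}[v]-\chi_Q$, where $\chi_Q$ is a sum of components lying in $Q$. For a hub graph, $\chi_Q$ has one term for each stem and each floating edge. For $S=\emptyset$, it is $(k-1)[z]$, where $k$ is the number of edges. In both cases $\chi_Q\neq0$, since the group is not solvable. So the positive part of $\chi$ determines the outer vertices up to sign, and the negative part determines $Q$. Apply Theorem \ref{forester} and Lemma \ref{homotopy}.
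\end{proof}

This is enough to settle the case of empty support.

\begin{prop}\label{empty}
Let $\Gamma,\Gamma'$ be as in the conclusion of Proposition \ref{hubform}, with $S=\emptyset$, the same outer vertices and the same $\cM$. Then $\Gamma\approx\Gamma'$ if and only if they have the same number of edges and one of the following holds: each has a loop with vector $\epsilon$; or neither does, and $c_m'-c_m$ is independent of $m$.
\end{prop}
\begin{proof}
The number of edges is determined by $\chi_Q$. Some $x_i$ equals $\epsilon$ if and only if $q\sim q+\epsilon$ for $q\in Q$. If none does, then $m\sim n$ if and only if $c_m=c_n$. So the conditions are necessary. Conversely, slides over a loop with $x_i=\epsilon$ make every $x_j$ equal to $\epsilon$ and every $c_m$ equal to $0$. If there is no such loop, the graphs agree up to a sign change at $z$.
\end{proof}

\emph{From now on $S\neq\emptyset$.}

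\subsection{Operations on hub graphs}

Two points of $Q$ are in the same \textbf{family} if they lie at the same vertex and differ by an element of $\bA_S$. Each hub carries one family, which we identify with the hub. The other families are \textbf{outer}, and they partition $\cM$.

The subgraph $X_Q$ spanned by $Q$ has the edges $e+a$ with $a\in\bA_S^+$. Identifying each cell with its $\bA_S^+$-translates gives a finite graph $\cF$, whose vertices are the families and whose edges are those of $\Gamma$. It is connected because $Q$ is one qc-class. Put $H=H_1(\cF)\cong\bbZ^r$. The \textbf{class} of a hub is the class of its hub loop in $H$.

A path in $\cF$ lifts to $X_Q$ starting at any sufficiently \textbf{deep} point of its initial family, that is, one with large enough exponents at the primes of $S$. The lift of a closed path $\gamma$ goes from $q$ to $q+\lambda(\gamma)$, where $\lambda(\gamma)$ is the sum of the differences of the labels along $\gamma$. This defines a homomorphism $\lambda\colon H\to\bA_S$, with image $L$. An equivalence descends to a homotopy equivalence $\cF'\to\cF$, so it induces an isomorphism $g\colon H'\to H$ with $\lambda g=\lambda'$. We use $g$ to identify classes before and after an equivalence.

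An element $a\in\bA_S^+$ is \textbf{long} if $m+a\ge n$ for some distinct $m,n\in\cM$, which are then in the same family. Otherwise it is \textbf{short}. It is \textbf{big} if it is full and $m+a\ge n$ for all $m,n\in\cM$ in a common family. We apply these words, and the word full, to elements of $H$ through $\lambda$, and to hubs through $w_z$. A hub is a \textbf{leaf} if it carries exactly one end besides those of its hub loop.

\begin{lem}\label{operations}
The following operations on a hub graph are equivalences. They preserve the classes of the hubs that survive.
\begin{enumerate}
\item \textbf{Sliding.} Let $z+c$ be an end at a hub of a stem or floating edge $e$. It can be moved to some point at any hub in the component of $z$ in $\cF-e$. It can also be moved to $z+c+\lambda(\gamma)$, for any cycle $\gamma$ in that component, provided that this is a point.
\item \textbf{Translation.} All ends at a hub $z$, other than those of its hub loop, can be moved by the same $c\in\bA_S$, provided that the results are points.
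\item \textbf{Closing and opening.} Let $z$ be a leaf, attached by an edge whose other end is $p$. Then $z$ and its two edges can be replaced by a loop $p\to p+w_z$. Conversely, a loop $p\to p+w$ with $w$ full can be opened into a leaf.
\item \textbf{Removal.} A leaf $z$ can be removed, leaving a hub graph, if it is attached by a floating edge, or by a stem $e_m$ such that $m+w_z\ge n$ for some $n\in\cM\setminus\{m\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Slide the end around the hub loop until it is deep, and then along the lift of a path in $\cF-e$. For the second assertion, finish by undoing the turns around the hub loop.

(2) Suppose first that $c,w_z-c\in\bA^+$. Expand a vertex $z'$ at $z+w_z-c$, moving the end $z+w_z$ of the hub loop to $z'+c$. Then collapse the edge $z\to z'+c$. This is the required translation, and such elements $c$ generate $\bA_S$ because $w_z$ is full.

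(3) Translate the end at the leaf to $z+0$ and collapse its edge. Opening is an expansion at $p$.

(4) Close $z$. In the first case the new loop is floating. In the second, slide its end $m+w_z$ along $e_n$, so that it becomes a stem at $m$.
\end{proof}

\begin{lem}[Exchange]\label{exchange}
Let $\Gamma$ have a single hub $z$, of class $b$, and let $b'\in H$ be full. Suppose that either
\begin{enumerate}
\item $b'$ is the class of a floating edge, or
\item $b'=e_n-e_m$ for distinct $m,n\in\cM$ in one family, with $n+\lambda(b')\ge m$ and $m+\lambda(b)\ge n$.
\end{enumerate}
Then $\Gamma$ is equivalent to a hub graph with a single hub, of class $b'$.
\end{lem}
\begin{proof}
In case (1), open the floating edge into a leaf $z'$. Slide all other ends from $z$ to $z'$ across the new edge, and remove $z$.

In case (2), the first inequality lets us slide the hub end of $e_n$ backwards along $e_m$. This turns $e_n$ into a loop $n\to n+\lambda(b')$, which we open into a leaf $z'$. Slide all ends of stems and floating edges at $z$, except that of $e_m$, to $z'$ along the stems of $m$ and $n$. The second inequality lets us remove $z$.
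\end{proof}

\subsection{Stars and their linear invariants}

Fix a \textbf{base point} $m_F\in\cM$ in each outer family $F$. A \textbf{star} is a hub graph with a distinguished hub $z$, its \textbf{centre}, such that every other hub is a leaf attached by the stem of a non-base point. We call such a point \textbf{occupied}. A hub graph with one hub is always a star.

A star has a natural basis $b_1,\dots,b_r$ of $H$. First comes the class of the centre, then the classes of the floating edges. Then, in a fixed order, comes one class for each non-base point $n$: the class of its leaf if $n$ is occupied, and $e_n-e_{m_F}$ otherwise, where $F$ is the family of $n$. The $x_i=\lambda(b_i)$ are the \textbf{vectors} of the star. An index $i$ is \textbf{free} if $b_i$ is not the class of a hub.

Let $z+c_F$ be the hub end of $e_{m_F}$, and let $z+a_j$ be the initial point of the $j$-th floating edge. Up to translation of its leaves, a star is determined by its occupied points, its vectors, and the $c_F$ and $a_j$. Translating the centre makes all these ends as deep as we wish and does not change the vectors. We do so without further mention.

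\begin{lem}\label{nielsen}
Let $(b_i')$ be a basis of $H$ with $b_i'=b_i$ for all non-free $i$. If $s=0$, assume that it has the same orientation as $(b_i)$. Then the star is equivalent to one with the same occupied points and with basis $(b_i')$. The $c_F$ and $a_j$ change only by elements of $L$.
\end{lem}
\begin{proof}
For $i$ free and $j\neq i$, the cycle $b_j$ avoids the floating edge or non-base stem of index $i$. Sliding the terminal end of that edge around $b_j$ replaces $b_i$ by $b_i\pm b_j$. Reversing a floating edge replaces its class by its negative. These operations generate all the stated changes of basis.
\end{proof}

\begin{defn}
Two stars with the same outer vertices, $S$, $\cM$ and base points have the \textbf{same linear invariants} if $L=L'$, $s=s'$, and there is $c\in\bA_S$ such that, after renumbering the floating edges,
\[
c_F'\equiv c_F+c \pmod L,\qquad a_j'\equiv a_j+c \pmod{L+\gen\epsilon}\qquad\text{for all }F,j.
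\]
\end{defn}

\begin{lem}\label{linear}
Equivalent stars have the same linear invariants. Conversely, stars with the same linear invariants, occupied points and vectors are equivalent.
\end{lem}
\begin{proof}
By lifting paths, every point of $Q$ is conjugate to some $z+a$, and $z+a\sim z+a'$ if and only if $a-a'\in L$. So the components of $X_Q$ are identified equivariantly with $\bA_S/L$. An equivalence gives an equivariant bijection $\bA_S/L\to\bA_S/L'$. Thus $L=L'$, and the bijection is translation by some $c$. It fixes the components $[m]$ for $m\in\cM$ and preserves $\chi$. This gives $s=s'$ and the two congruences.

For the converse, translate the centre, renumber the floating edges and change their signs, so that $c_F\equiv c_F'$ and $a_j\equiv a_j'$ modulo $L$. If this permutes the vectors, restore them by Lemma \ref{nielsen}. Call a \emph{piece} either a floating edge, or an outer family together with its stems and leaves. It remains to show that the ends at $z$ of any one piece $P$ can be moved together by $\pm x_i$, with everything else fixed. If $b_i$ does not lie in $P$, slide these ends around $b_i$ one at a time. If $b_i$ lies in $P$, move all the other pieces by $\mp x_i$ in this way, and then translate the centre by $\pm x_i$.
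\end{proof}

\subsection{Normal forms}

When $s=0$, deleting the hub loops from $\cF$ leaves a connected bipartite graph $B$. Its vertices are the outer families and the hubs, and its edges are the stems. If there are $h$ hubs, then $B$ has first Betti number $r-h$, and there are $r-1$ non-base points. A \textbf{shift} moves the hub end of an edge $e$ to another hub in the same component of $B-e$. Shifts are realized by Lemma \ref{operations}(1).

Call $B$ \textbf{stiff} if it is a tree in which exactly one family $F_0$ has valence greater than one. In that case every hub is the end of exactly one stem from $F_0$, and the other stems can be shifted to any hub. Shifting them all to the hub of $m_{F_0}$ gives a star in which every non-base point is occupied.

\begin{lem}\label{place}
Let $B$ be a connected bipartite graph on families and hubs, which has at least two hubs and is not stiff. Let $z$ be a hub, and let $e$ be an edge at a family $F$ of valence greater than one. Then a sequence of shifts makes $e$ the only edge at $z$.
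\end{lem}
\begin{proof}
We first make $e$ end at $z$. Let $z'$ be its hub end. One shift suffices unless $e$ separates $z'$ from $z$, so assume that it does.

If $B$ contains a cycle, take an edge of the cycle and shift it to whichever of $z,z'$ is separated from its family by $e$. Then $e$ no longer separates.

If $B$ is a tree, there is a second family $F'$ of valence greater than one. We may assume that $F'$ lies on the path from $F$ to $z$. Indeed, if it does not, shift to $z$ the edge of $F'$ that points towards $F$. Then take the edge of $F$ that points towards $z$, and shift it to another neighbour of $F'$. With $F'$ on the path, shift to $z'$ the edge of $F'$ that points towards $F$. Then $e$ no longer separates $z'$ from $z$.

Now $e$ ends at $z$. Let $e'$ be another edge at $F$. If it also ends at $z$, it is parallel to $e$ and can be shifted to another hub. Finally, shift every edge at $z$ other than $e$ to the hub end of $e'$.
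\end{proof}

Suppose that $B$ is not stiff and has $h$ hubs. Fix distinct non-base points $n_2,\dots,n_h$. If $B$ is a tree and $h\geq 2$, these are all the non-base points, and we number them so that $n_{h-1}$ and $n_h$ lie in different families.

\begin{lem}\label{arrange}
For any ordering $z_1,\dots,z_h$ of the hubs, shifts produce a star with centre $z_1$ in which $z_j$ occupies $n_j$, except that $z_1$ and $z_h$ may be interchanged if $B$ is a tree.
\end{lem}
\begin{proof}
For $j=2,\dots,h$ in turn, use Lemma \ref{place} to make $z_j$ a leaf at $n_j$, and delete $z_j$ and its stem from $B$. The remaining graph is stiff only if $B$ is a tree and we have reached $j=h$. At that step its hubs are $z_1$ and $z_h$, and we get a star as in the discussion of stiff graphs.
\end{proof}

\begin{prop}\label{normal}
Every hub graph can be algorithmically transformed, by an equivalence, into a star of one of the following types, called \textbf{normal forms}.
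\begin{enumerate}
\item[\rm I.] There is one hub, and $s\ge1$ or $r=1$.
\item[\rm II.] There is one hub, which is big, and $s=0$, $r\ge2$.
\item[\rm III.] All hubs are short, $s=0$, $r\ge2$, and $B$ is not stiff.
\item[\rm IV.] The star is \textbf{frozen}: $s=0$, $B$ is stiff, and whenever the stem of $m\in F_0$ ends at the hub $z$, the point $m+w_z$ is above no other element of $\cM$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $s\ge1$ and there are at least two hubs. Take a floating edge. If it is a loop in $\cF$, slide one of its ends to another hub. It now joins distinct hubs $z,z'$. Slide all other ends at $z$ across it and remove $z$. There is still a floating edge, so repeating this gives type I. If $r=1$, we are already in type I.

Now let $s=0$ and $r\ge2$. If the graph satisfies the conditions in III or IV, make it a star as above. If not, and there are at least two hubs, we remove one as follows. If $B$ is not stiff, some hub $z$ is long, say $m+w_z\ge n$, and Lemma \ref{place} makes $z$ a leaf at $m$. If $B$ is stiff, take the hub $z$ that violates IV and shift away the stems that do not come from $F_0$. In both cases $z$ can be removed.

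We are left with the case of a single long hub $z$, say $m+w_z\ge n$. Slide $e_n$ around the hub loop until $e_n-e_m$ is big. Lemma \ref{exchange} then gives type II.
\end{proof}

\section{Invariants of stars without floating edges}

In this section $\Gamma$ and $\Gamma'$ are stars with $s=0$, $r\ge2$ and the same base points. We are given an equivalence from $\Gamma'$ to $\Gamma$, and we derive three consequences.

\subsection{Loop forms}

Fix a family $F_0$ containing more than one element of $\cM$. Put $m_1=m_{F_0}$, and let $m_2,\dots,m_r$ be the non-base points, in order. Add multiples of $b_1$ to the free $b_i$ to make them big, and hence long. This changes neither the orientation nor the hub classes. Slide the unoccupied non-base stems backwards along the base stems, as in Lemma \ref{exchange}, and close the leaves. Slide the base stems other than $e_{m_1}$ many times around the hub loop. Translate the centre so that $e_{m_1}$ ends at $z+0$, and collapse $e_{m_1}$.

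The resulting \textbf{loop form} has only outer vertices, and one edge $e_m\colon m\to p_m$ for each $m\in\cM$. The edges are the loops
\[
e_i=e_{m_i}\colon m_i\to m_i+x_i\qquad(1\le i\le r),
\]
which represent the $b_i$, and for each $F\ne F_0$ an edge from $m_F$ to $m_1+a$ for some big $a$. No $p_m$ is minimal, so minimal points have valence one in $X$.

Put both graphs in loop form. Outer vertices are isolated, so $f\colon X'\to X$ and its homotopy inverse fix them, and the homotopies are stationary there. By equivariance the same holds at every point. Let $U_m$ be the reduced edge path from $m$ to $p_m'$ that is homotopic to $f(e_m')$. We have:
\begin{enumerate}
\item[(a)] $U_m$ begins with $e_m$, and contains no other edge incident to a minimal point.
\item[(b)] Each $e_n$ is homotopic, relative to its endpoints, to a concatenation of $\bA_S^+$-translates of the paths $U_m^{\pm1}$.
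\end{enumerate}
The first holds because a reduced path meets vertices of valence one only at its ends. For the second, apply $f$ to the image of $e_n$ under the homotopy inverse.

\subsection{Orientation and short hubs}

\begin{prop}\label{det}
The map $g\colon H'\to H$ has determinant $1$ in the natural bases. It sends the classes of the short hubs of $\Gamma'$ bijectively to those of the short hubs of $\Gamma$.
\end{prop}
\begin{proof}
Let $R$ be the monoid ring of $\bbZ^{\cM}\times\bA_S^+$, with monomials $y^\gamma t^a$. We take the edges $e_m$ as the basis of $\bbZ^\cM$, and write $\mathbf 1_m$ for the standard basis of $R^\cM$. For an edge path $U$ in $X_Q$, let $\overline U\in\bbZ^\cM$ record its exponent sums. Define the Fox derivative $\nabla U\in R^\cM$ by
\[
\nabla(e_n+a)=t^a\mathbf 1_n,\qquad \nabla(UV)=\nabla U+y^{\overline U}\nabla V,\qquad\nabla(U^{-1})=-y^{-\overline U}\nabla U.
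\]
It is invariant under homotopy, and $\nabla(U+a)=t^a\nabla U$. Let $J$ be the square matrix with rows $\nabla U_m$. By (b), its rows generate $R^\cM$, so $\det J$ is a unit.

Now $R$ is a polynomial ring, with one variable for each prime in $S$, over the reduced ring $\bbZ[\bbZ^\cM\times\gen\epsilon]$. So its units are constant polynomials. By (a), the constant term of $J$ is the identity matrix. Therefore
\[
\det J=1.
\]
Setting $y=t=1$ gives the matrix with rows $\overline{U}_m$. Here $\overline U_{m_i}=g(b_i')$, and for $F\ne F_0$ the row $\overline U_{m_F}$ is $e_{m_F}$ plus a combination of loops. Hence $\det g=1$.

Let $I\subset R$ be the ideal generated by the $t^a$ with $a$ long. The monomials $y^\gamma t^a$ with $a$ short form a basis of $R/I$, which is graded by $\deg a$. For $q=n+a\in Q$ with $n\in\cM$, put $\gen q=t^a\mathbf 1_n\in(R/I)^\cM$. This is well defined: if also $q=n'+a'$ with $n'\ne n$, then $a$ and $a'$ are both long. For a path $U$ from $q$ to $q'$, summing over its edges gives
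\[
\sum_n(\nabla U)_n\bigl(\gen n-y^{e_n}\gen{p_n}\bigr)=\gen q-y^{\overline U}\gen{q'}.
\]
Applied to the paths $U_m$, this says that $JD=D'$ over $R/I$. Here $D$ and $D'$ are diagonal, with entries $1-y^{b_i}t^{x_i}$ and $1-y^{g(b_i')}t^{x_i'}$ at $m_i$, and $1$ elsewhere. Taking determinants,
\[
\prod_{x_i\text{ short}}\bigl(1-y^{b_i}t^{x_i}\bigr)=\prod_{x_i'\text{ short}}\bigl(1-y^{g(b_i')}t^{x_i'}\bigr)\qquad\text{in }R/I.
\]
Comparing the terms of least positive degree shows that the factors of least degree are the same on both sides. They have constant term $1$, so they are not zero divisors and can be cancelled. By induction, all the factors agree. The indices with short vectors are exactly those of the short hubs, so we are done.
\end{proof}

\subsection{Frozen stars}

For the rest of this section, suppose that $F_0$ is the only family containing more than one element of $\cM$. Then every point of another family has valence one in $X$. So the paths $U_i=U_{m_i}$ involve only the loops $e_1,\dots,e_r$, and the same holds for the homotopy inverse. No two translates of an edge share their initial point or their terminal point, so the $U_i$ spell reduced words. By (b), these words form a basis of the free group on $e_1,\dots,e_r$. By (a), $U_i$ begins with $e_i$.

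\begin{lem}\label{words}
If each $U_i$ ends with $e_i^{\pm1}$, then $U_i=e_i$ for all $i$.
\end{lem}
\begin{proof}
A nonzero power of $U_i$, once reduced, begins and ends with $e_i^{\pm1}$ and is at least as long as $U_i$. So nothing cancels between powers of different $U_i$. The letter $e_i$ is a product of such powers, so it is a single one, and it equals $U_i$.
\end{proof}

\begin{prop}\label{frozen}
If $\Gamma'$ is frozen, then $\Gamma$ has the same occupied points and vectors as $\Gamma'$.
\end{prop}
\begin{proof}
The last edge of $U_i$ is a translate of some $e_j$, and both ends of such an edge are above $m_j$. Thus $m_i+x_i'\ge m_j$, which forces $j=i$. By Lemma \ref{words}, $x_i=x_i'$ for all $i$. No $x_i'$ is big, so $\Gamma$ has no free index.
\end{proof}

\subsection{Two interacting edges}

We use the following description of primitive elements by Christoffel words.

\begin{thm}[Nielsen \cite{Nie18}, Osborne--Zieschang \cite{OZ81}; see also \cite{KR07}]\label{primitive}
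A cyclically reduced primitive element of the free group on $u,v$, with exponent sums $\alpha,\beta\ge1$, is a cyclic permutation of
\[
\prod_{j=1}^{\alpha}u\,v^{\lfloor j\beta/\alpha\rfloor-\lfloor(j-1)\beta/\alpha\rfloor}.
\]
\end{thm}

In particular, such a word $W$ contains no inverse letters, and the $k$-th letter $u$ of $WW\cdots$ is preceded by at most $\lceil k\beta/\alpha\rceil$ letters $v$.

\begin{prop}\label{cone}
Let $\Gamma,\Gamma'$ be of type {\rm II} with $r=2$. Then every nonzero element of $H$ in the real cone spanned by $b_1$ and $g(b_1')$ is big.
\end{prop}
\begin{proof}
Identify $H'$ with $H$ by $g$. In the loop forms, all of $b_1,b_2,b_1',b_2'$ are big, so they lie in the half-plane $\deg\lambda>0$. For $b,b'$ in this half-plane, write $b<b'$ if $\det(b,b')>0$ in the basis $b_1,b_2$. Then $b_1<b_2$, and $b_1'<b_2'$ by Proposition \ref{det}. If $b_1=b_1'$ there is nothing to prove, and by symmetry we may assume $b_1<b_1'$.

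Nonzero elements of $H$ in the cone of the basis $b_1,b_2$ are big, and so are positive multiples of $b_1'$. It remains to consider $b\in H$ with
\[
b_1<b_2<b<b_1'<b_2'.
\]
Write $b=-\alpha b_1+\beta b_2$ and $b_i'=-\alpha_ib_1+\beta_ib_2$. All of $\alpha,\beta,\alpha_i,\beta_i$ are positive, and $\beta>\alpha\beta_2/\alpha_2$.

The word $U_1$ begins with $e_1$ but has negative exponent sum in $e_1$. By Theorem \ref{primitive}, applied to the letters $e_1^{-1},e_2$, it is not cyclically reduced. So it ends with $e_1^{-1}$. By Lemma \ref{words}, $U_2$ does not end with $e_2^{-1}$, so $U_2$ is cyclically reduced.

Follow the path $U_2\,(U_2+x_2')\,(U_2+2x_2')\cdots$ from $m_2$. Its $\alpha$-th letter $e_1^{-1}$ is preceded by $k$ letters $e_2$, where $k\le\lceil\alpha\beta_2/\alpha_2\rceil\le\beta$. After that letter the path is at $m_2-\alpha x_1+kx_2$. This is the initial point of a translate of $e_1$, so it is above $m_1$. Hence $m_2+\lambda(b)\ge m_1$.

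Interchanging $\Gamma$ with $\Gamma'$ and the index $1$ with $2$ reverses the order and preserves the displayed chain. So also $m_1+\lambda(b)\ge m_2$. Finally, $b$ is full because it lies in the cone of two full elements. Thus $b$ is big.
\end{proof}

\section{GBS graphs with one qc-class and full-support gaps}

In this section we show that the invariants above are complete, and we deduce Theorem \ref{main}.

\subsection{Classification of the normal forms}

An isomorphism $g\colon H'\to H$ is \textbf{admissible} if $\lambda g=\lambda'$ and, when $s=0$, it has determinant $1$ in the natural bases.

\begin{thm}\label{classification}
Let $\Gamma,\Gamma'$ be normal forms with the same linear invariants.
\begin{enumerate}
\item If one is of type {\rm I}, then so is the other, and $\Gamma\approx\Gamma'$.
\item If both are of type {\rm II}, then $\Gamma\approx\Gamma'$ if and only if there is an admissible $g$ which, when $r=2$, satisfies the conclusion of Proposition \ref{cone}.
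\item If both are of type {\rm III}, then $\Gamma\approx\Gamma'$ if and only if they have the same number $h$ of hubs and, for some orderings of their hubs, the stars given by Lemma \ref{arrange} satisfy the following: $x_i=x_i'$ for all non-free $i$, and their tuples of free vectors are in the same $\SL_{r-h}(\bbZ)$-orbit modulo the subgroup generated by the non-free vectors.
\item If one is frozen, then $\Gamma\approx\Gamma'$ if and only if they have the same occupied points and vectors.
\item If one is of type {\rm II} and the other of type {\rm III}, then $\Gamma\not\approx\Gamma'$.
\end{enumerate}
\end{thm}
\begin{proof}
Item (5) follows from Proposition \ref{det}. Item (4) follows from Proposition \ref{frozen} and Lemma \ref{linear}.

In (3), the condition is sufficient by Lemmas \ref{nielsen} and \ref{linear}. Conversely, an equivalence matches the hub classes by Proposition \ref{det}. Order the hubs accordingly, and apply Lemma \ref{arrange} to both graphs with the same points $n_j$. Shifts preserve hub classes, so the equivalence between the resulting stars still matches them, and it has determinant $1$. If $B$ is not a tree, matched hubs have the same index. The matrix of $g$ is then block triangular with an identity block, and the block of the free indices has determinant $1$. If $B$ is a tree, there are no free indices, and the matrix is the identity or a transposition. Its determinant is $1$, so it is the identity.

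The condition in (2) is necessary by Propositions \ref{det} and \ref{cone}. In (1), note that $r=r'$ and $s=s'$. If $r=1$, both $x_1$ and $x_1'$ are the unique full generator of $L$, and Lemma \ref{linear} applies. If $s\ge1$, an admissible $g$ exists by Lemma \ref{abelian}. So it remains to construct an equivalence from $g$, when $s\geq1$ or in case (2).

Call $b\in H$ \emph{reachable} if $\Gamma$ is equivalent to a star with a single hub, of class $b$. Call two elements of $H$ \emph{adjacent} if they are part of a basis and are both full (if $s\ge1$) or both big (if $s=0$). If $b$ is reachable and $b'$ is adjacent to it, then $b'$ is reachable. Indeed, in a star with hub class $b$, Lemma \ref{nielsen} makes the second basis element equal to $b'$ if $s\ge1$, and to $\pm b'$ if $s=0$. Then Lemma \ref{exchange} applies.

We claim that $b^*=g(b_1')$ is reachable. We may assume $b^*\ne b_1$. Both are primitive and full, so they span a finite index subgroup of a direct summand $P\cong\bbZ^2$ of $H$.

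Suppose that $s=0$ and $r\ge3$. Extend a basis of $P$ to a basis of $H$, and let $d$ be one of the new elements. For large $k$, the element $d+kb_1$ is big, and it is adjacent to both $b_1$ and $b^*$.

Suppose that $s\ge1$ or $r=2$. Then all nonzero elements of $P$ in the cone of $b_1,b^*$ are full, respectively big. If $b_1,b^*$ is not a basis of $P$, the interior of their parallelogram contains a primitive vector. It divides the cone into two cones of smaller index. By induction, $b_1$ and $b^*$ are joined by a chain of adjacent elements. This proves the claim.

Thus $\Gamma$ is equivalent to a star with hub class $g(b_1')$. If $s=0$, its basis has the orientation of $(b_i)$ by Proposition \ref{det}, and so does $(g(b_i'))$. Lemma \ref{nielsen} changes its basis to $(g(b_i'))$. It now has the vectors of $\Gamma'$, and Lemma \ref{linear} finishes the proof.
\end{proof}

\subsection{The algorithm}

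\begin{proof}[Proof of Theorem \ref{main}]
We have already dealt with solvable groups. Apply Proposition \ref{hubform} to both graphs. By Lemma \ref{outer}, it suffices to decide whether $\Gamma\approx\Gamma'$ for each of the finitely many identifications of the outer vertices and choices of signs at them. We may assume that $S=S'$ and $\cM=\cM'$, and change the signs of the stems so that they start in $\cM$. If $S=\emptyset$, use Proposition \ref{empty}.

Otherwise, choose common base points and compute normal forms by Proposition \ref{normal}. Comparing linear invariants is a finite computation in $\bA_S/L$. If they differ, the stars are not equivalent, by Lemma \ref{linear}. If they agree, apply Theorem \ref{classification}. Lemma \ref{abelian} decides the condition in item (3), and the existence of an admissible $g$ in item (2). When an admissible $g$ exists, we find one by enumeration.

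It remains to decide the cone condition when $r=2$. For a given $g$, it suffices to test the finitely many nonzero lattice points in the closed parallelogram on $b_1$ and $g(b_1')$, since sums of big elements are big. If $L$ has rank two, $g$ is unique. If $L$ has rank one, the elements of $\SL(H)$ that preserve $\lambda$ form a computable infinite cyclic group of transvections along the line $\deg\lambda=0$. As $g$ ranges over the admissible maps, $g(b_1')$ therefore ranges over an arithmetic progression parallel to that line. The cones on each side of $b_1$ are nested, so only the smallest one on each side has to be tested.
\end{proof}

\begin{rmk}
When the groups are isomorphic, enumeration finds a sequence of moves between the graphs. In the same way it finds a sequence of sign-changes, inductions, slides, swaps and connections whenever one exists. By \cite{ACKa}, one exists for totally reduced graphs with isomorphic groups.
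\end{rmk}

\subsection{Examples}

Both examples concern graphs with one vertex, and we list the labels of their loops.

\begin{ex}
Consider the graphs with loops $(4,288),(9,3888)$ and $(4,2592),(9,972)$. In coordinates given by the exponents of $2$ and $3$, their vectors are $(3,2),(4,3)$ and $(3,4),(2,3)$. These are two bases of $\bbZ^2$ with the same orientation. A vector is big when both coordinates are at least $2$, so both graphs are loop forms of stars of type II. The cone spanned by $(3,2)$ and $(3,4)$ contains $(1,1)$, which is not big. So the groups are not isomorphic. Vectors such as $(1,1)$ play the role of the limit directions of \cite{ACKc}.
\end{ex}

\begin{ex}\label{ex:frozen}
Consider the graphs with loops
\[
(8,480),\ (27,2430),\ (125,18750)\qquad\text{and}\qquad(8,720),\ (27,4050),\ (125,7500).
\]
The ratios of the labels are $60,90,150$ and $90,150,60$. Opening the loops gives two frozen stars with different vectors, so the groups are not isomorphic. The vectors differ by an even permutation, and the graphs have the same linear invariants, rigid vectors and assignment map in the sense of \cite{ACKb}. So frozen graphs have to be excluded from the uniqueness statement for normal forms in Section 5.8 of the August 2025 version of \cite{ACKb}. Item (4) of Theorem \ref{classification} covers them.
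\end{ex}

\appendix

\section{Generating tuples of abelian groups}

The following fact is standard; it also appears in \cite[Appendix A]{ACKb}.

\begin{lem}\label{abelian}
Let $K$ be an abelian group and let $k\geq1$. Two generating $k$-tuples of $K$ are in the same $\SL_k(\bbZ)$-orbit if and only if they have the same exterior product in $\bigwedge^kK$. In particular, this is decidable from a presentation of $K$. If the torsion subgroup of $K$ has order at most $2$, any two generating $k$-tuples are in the same $\mathrm{GL}_k(\bbZ)$-orbit.
\end{lem}
\begin{proof}
Write $K=\bigoplus_{i=1}^k\bbZ/d_i$, with $d_i\ge0$, $d_k\mid\dots\mid d_1$ and standard generators $u_i$. Then $\bigwedge^kK\cong\bbZ/d_k$. Let $y_1,\dots,y_k$ generate $K$, with $k\ge2$. The Euclidean algorithm gives elementary operations that turn their first coordinates into $1,0,\dots,0$. Since $d_1y_1=0$, we have $K=\gen{y_1}\oplus\gen{u_2,\dots,u_k}$. So $y_2,\dots,y_k$ generate the second summand, and further operations make $y_1=u_1$.

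By induction we reach $(u_1,\dots,u_{k-1},\delta u_k)$. The unit $\delta\in\bbZ/d_k$ is the exterior product, which is invariant under $\SL_k(\bbZ)$. This proves the first assertion. Under the hypothesis of the last assertion, $d_k\in\{0,1,2\}$, so $\delta=\pm1$.
\end{proof}

\end{document}
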